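\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\re}{\mathrm{Re}\,}
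\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Automorphic forms of strongly regular weight on reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any connected reductive group over a number field. We describe the automorphic forms on $G$ which generate a given irreducible Harish-Chandra module $\pi$ with strongly regular infinitesimal character. They are sums of values of Eisenstein series, without derivatives. If $\pi$ is prescribed at two archimedean places, their leading constant terms can be chosen freely. This gives a multiplicity formula in the full space of automorphic forms, in terms of the discrete spectra of the Levi subgroups. For an arbitrary discrete series representation at one place, we determine the obstruction, which generalizes the non-holomorphy of $E_2$. No convergence hypothesis is made.
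\end{abstract}

\maketitle

\section{Introduction}

The constant terms of an elliptic modular form of weight $k\geq 3$ can be prescribed freely. In weight two they satisfy a linear relation, because the Eisenstein series $E_2$ is only nearly holomorphic. Horinaga \cite{Ho1} gave the adelic form of this theory for $\SL_2$ over a totally real field $F$, where the relation disappears if $F\neq\bbQ$. He conjectured that on every group of Hermitian type, nearly holomorphic forms are sums of cusp forms and leading terms of Eisenstein series. He then studied $\Sp_{2n}$ in \cite{Ho2,Ho3}. Horinaga and Narita \cite{HN} took up the structure problem for non-holomorphic discrete series. They proved a structure theorem for the large discrete series of $\Sp_4(\bbR)$, under inequalities on the weight. For holomorphic Siegel forms of level one, Eisenstein series outside the range of convergence were studied by Weissauer \cite{We}. Here we treat the structure problem for all reductive groups, and for a class of archimedean types which contains all discrete series and all cohomological representations.

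Let $G$ be a connected reductive group over a number field $F$ with adele ring $\bbA$. Let $A_G^\infty$ be the connected real split component of $\mathrm{Res}_{F/\bbQ}G$, and $\calA(G)$ the space of automorphic forms on $G(F)A_G^\infty\backslash G(\bbA)$. For an archimedean place $v$, let $H_v$ be the group of $F_v$-points of the simply connected cover of the derived group of $G$. It is a connected Lie group, and we write $\fg_v$ for its complexified Lie algebra. Fix a non-empty set $S$ of archimedean places and an irreducible Harish-Chandra module $\pi=\boxtimes_{v\in S}\pi_v$ for $\prod_{v\in S}H_v$. Put $\fg_S=\prod_{v\in S}\fg_v$. As in \cite{GGS}, the space of modular forms of weight $\pi$ is
\[
\calM_\pi=\Hom_{\fg_S}(\pi,\calA(G)).
\]
We call an infinitesimal character $\chi$ \emph{strongly regular} if
\[
\ip{\chi}{\alpha^\vee}\ \text{ does not lie in the real interval }(-1,1)\ \text{ for any root }\alpha .
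\]
For real $\chi$ this is the condition of \cite{SR}. It holds for every regular integral $\chi$. We assume throughout that each $\pi_v$ has a strongly regular infinitesimal character $\chi_v$.

A \emph{discrete datum} is a triple $(M,\sigma,\lambda)$ of the following kind. The group $M$ is a Levi subgroup of $G$, possibly $G$ itself. The representation $\sigma$ of $M(\bbA)$ is irreducible and unitary, and it occurs with multiplicity $m(\sigma)\geq1$ in the automorphic forms which are square-integrable modulo the center. The exponent $\lambda$ is real and defines a positive character $e^\lambda$ of $M(\bbA)$. Both $\sigma$ and $e^\lambda$ are trivial on $A_G^\infty$. Choose a parabolic subgroup $P$ with Levi subgroup $M$ whose closed positive chamber contains $\lambda$, and put $I(\sigma,\lambda)=\Ind_{P(\bbA)}^{G(\bbA)}(\sigma\otimes e^\lambda)$. Induction is always normalized. Set
\[
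\calB_\pi=\bigoplus_{(M,\sigma,\lambda)}\Hom_{\fg_S}(\pi,I(\sigma,\lambda))^{\oplus m(\sigma)},
\]
where the sum is over $G(F)$-conjugacy classes of discrete data.

The representations $I(\sigma,\lambda)$ are the building blocks of Franke's filtration of $\calA(G)$ \cite{Fr}. That filtration does not split, so it does not by itself determine the subrepresentations of $\calA(G)$. Our main observation is that its layers are separated at each archimedean place.

\begin{prop}\label{i_sep}
Let $(M,\sigma,\lambda)$ and $(M',\sigma',\lambda')$ be discrete data with the same cuspidal support, and suppose $|\lambda'|<|\lambda|$. If $\pi_v$ is a $\fg_v$-submodule of $I(\sigma,\lambda)$, then it is not a $\fg_v$-subquotient of $I(\sigma',\lambda')$.
\end{prop}

To prove it, we show that the cuspidal exponent of a residual representation is a positive combination of roots in its $\tau$-invariant, and that some of these roots are missing from the $\tau$-invariant of $\pi_v$. The first consequence is an analogue of Horinaga's conjecture for the weight $\pi$.

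\begin{thm}[general case]\label{i_gen}
Constant terms define an injection $\ct\colon\calM_\pi\to\calB_\pi$, which is equivariant at all places outside $S$. Every automorphic form in the image of an element of $\calM_\pi$ is a finite sum of values of Eisenstein series. These series are induced from discrete data, depend on one complex variable, and are holomorphic at the point where they are evaluated.
\end{thm}

\begin{thm}[the case of two places]\label{i_two}
If $|S|\geq2$, then $\ct\colon\calM_\pi\to\calB_\pi$ is an isomorphism. The same holds for $S=\{v\}$ if $\ip{\chi_v}{\alpha^\vee}\neq1$ for every root $\alpha$.
\end{thm}

Next suppose that $S=\{v\}$ and that $\pi$ is a discrete series representation with Harish-Chandra parameter $\chi$. Let $\alpha$ be a non-compact root with $\ip{\chi}{\alpha^\vee}=1$. It is simple for the positive system defined by $\chi$. Let $\fq_\alpha$ be the $\theta$-stable parabolic subalgebra obtained by adjoining $-\alpha$ to this positive system, and put $\pi_\alpha=A_{\fq_\alpha}(\chi-\rho)$.

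\begin{thm}[discrete series at one place]\label{i_one}
There is an exact sequence
\[
0\longrightarrow\calM_\pi\xrightarrow{\ \ct\ }\calB_\pi\xrightarrow{\ \partial\ }\bigoplus_\alpha\calB_{\pi_\alpha},
\]
where $\alpha$ runs through the non-compact roots with $\ip{\chi}{\alpha^\vee}=1$. The map $\partial$ is given in terms of residues of Eisenstein series of relative rank one by formula (\ref{obstruction}).
\end{thm}

For $\SL_2$ over $\bbQ$ such a root exists only in weight two. Then $\pi_\alpha$ is trivial and $\partial$ is the functional which detects $E_2$. For the quaternionic discrete series of $G_2$ of weight $k\geq2$ \cite{GGS}, such a root again exists only for $k=2$.

We record two consequences.

\begin{cor}\label{i_mult}
Let $\Pi$ be an irreducible admissible representation of $G(\bbA)$ whose infinitesimal character is strongly regular at two archimedean places. Then
\[
\dim\Hom_{G(\bbA)}(\Pi,\calA(G))=\sum_{(M,\sigma,\lambda)}m(\sigma)\dim\Hom_{G(\bbA)}(\Pi,I(\sigma,\lambda)).
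\]
With one such place, the left side is at most the right side.
\end{cor}

\begin{cor}\label{i_large}
Let $S=\{v\}$ and let $\pi$ be a large discrete series representation, that is, one whose simple roots are all non-compact. Then only cuspidal $\sigma$ contribute to $\calB_\pi$. The summand attached to $(M,\sigma,\lambda)$ lies in the image of $\ct$ unless $M$ is a maximal Levi subgroup of a Levi subgroup $M'$ with the following two properties: $M'$ has a residual representation with cuspidal support $\sigma\otimes e^\lambda$, and the component of $\lambda$ along the roots of $M'$ is half of a root of $\fg_v$.
\end{cor}

For the Siegel parabolic subgroup of $\Sp_4$ and $e^\lambda=|\det|^s$, only $s=1/2$ can thus be exceptional, while \cite[Theorem 1.2]{HN} assumes $s>3/2$.

Singular infinitesimal characters, such as that of weight one, are not covered. Theorem \ref{i_two} fails for them (Remark \ref{singular}). If $|S|=1$ and $\pi$ is not in the discrete series, we determine the image of $\ct$ only under the condition of Theorem \ref{main} (3).

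\section{Representations of real groups}

This section contains the local part of the argument. Let $H$ be the group of real points of a connected reductive $\bbR$-group with simply connected derived group. This class contains the groups $H_v$ and is closed under passing to Levi subgroups. Let $\fg$ be the complexified Lie algebra and $K$ a maximal compact subgroup. By a module we mean a $(\fg,K)$-module which is a union of submodules of finite length.

\subsection{Translation functors}
Let $\fh$ be a Cartan subalgebra of $\fg$, with roots $\Delta$, Weyl group $W$ and lattice $\Lambda$ of algebraic characters. Real and imaginary parts in $\fh^*$ are taken with respect to $\Lambda\otimes\bbR$, on which we fix an invariant inner product. Fix a strongly regular $\chi\in\fh^*$. By regularity, two pairs $(\fh,\chi)$ which define the same infinitesimal character are canonically isomorphic, and we identify them. Put
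\[
\Phi=\{\alpha\in\Delta\mid\ip{\chi}{\alpha^\vee}\in\bbR\},\qquad \Phi^+=\{\alpha\in\Phi\mid\ip{\chi}{\alpha^\vee}>0\}.
\]
Then $\Phi$ is the root system of a Levi subalgebra. Let $\Phi^{\mathrm s}$ be the set of simple roots of $\Phi^+$, and $\Phi^1$ the set of roots with $\ip{\chi}{\alpha^\vee}=1$. Strong regularity gives $\Phi^1\subset\Phi^{\mathrm s}$.

Let $\chi'\in\chi+\Lambda$ be dominant for $\Phi^+$, and let $U$ be the irreducible finite-dimensional representation with extreme weight $\mu_0=\chi'-\chi$. For a module $V$ with generalized infinitesimal character $\chi$, let $T^{\chi'}V$ be the summand of $V\otimes U$ with generalized infinitesimal character $\chi'$. The functor $T^{\chi'}$ is exact, and it is an equivalence of categories if $\chi'$ is regular (see \cite[Chap.~VII]{KV}). For $\alpha\in\Phi^1$ choose such a $\chi'=\chi_\alpha$ whose only singular roots are $\pm\alpha$. Set
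\[
\psi_\alpha=T^{\chi_\alpha},\qquad\tau(V)=\{\alpha\in\Phi^1\mid\psi_\alpha V=0\}.
\]
This is the part of the usual $\tau$-invariant which lies in $\Phi^1$. It does not depend on the choice of the $\chi_\alpha$, and it can only grow on passing to a subquotient.

If $w\in W$ and $\mu$ is a weight of $U$, then
\begin{equation}\label{weights}
w\chi+\mu=\chi'\quad\Longrightarrow\quad w\chi'=\chi'\ \text{ and }\ \mu=w\mu_0 .
\end{equation}
Indeed, $w$ fixes the imaginary part of $\chi$, so it lies in the Weyl group of $\Phi$. The inequality $|\mu|\leq|\mu_0|$ gives $\ip{\re\chi'}{w\,\re\chi}\geq\ip{\re\chi'}{\re\chi}$. Since $\re\chi$ is regular dominant for $\Phi^+$, this forces $w\chi'=\chi'$.

Let $P=MN$ be a parabolic subgroup of $H$ with $\fh\subset\fm$, and let $T_M^{\chi'}$ be the translation functor for $M$. Let $U_0$ be the irreducible $M$-submodule of $U$ which contains the weight $\mu_0$. The next two lemmas use standard arguments (compare \cite[Chap.~7]{Vo1}).

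\begin{lem}\label{ind}
Let $X$ be a module for $M$ with infinitesimal character $\chi$. Then $T^{\chi'}\Ind_P^HX\cong\Ind_P^HT_M^{\chi'}X$. In particular $\tau(X)\subset\tau(\Ind_P^HX)$.
\end{lem}

\begin{proof}
The module $(\Ind_P^HX)\otimes U$ has a filtration with quotients $\Ind_P^H(X\otimes U_j)$, where the $U_j$ are the irreducible $M$-constituents of $U$. By Kostant's theorem, the generalized infinitesimal characters in $X\otimes U_j$ have the form $\chi+\mu$ with $\mu$ a weight of $U_j$. By (\ref{weights}), $\chi+\mu\in W\chi'$ only for $\mu=\mu_0$.
\end{proof}

Let $H_i(\fn,V)_\xi$ be the summand of $H_i(\fn,V)\otimes\bbC_{-\rho_P}$ with generalized infinitesimal character $\xi$ for $\fm$. If $V$ has infinitesimal character $\chi$, only $\xi\in W\chi$ occur \cite{CO}. If $V$ has a non-zero map to $\Ind_P^HX$ with $X$ as in Lemma \ref{ind}, then evaluation at the identity shows that $H_0(\fn,V)_\chi\neq0$.

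\begin{lem}\label{jac}
Let $V$ have infinitesimal character $\chi$, and suppose $H_0(\fn,V)_\chi\neq0$. Assume that $\chi'$ is regular, or that $\chi'=\chi_\alpha$ with $\alpha\in\Phi^1\cap\Delta(\fn)$. Then $H_0(\fn,T^{\chi'}V)_{\chi'}\neq0$. In particular
\[
\tau(V)\cap\Delta(\fn)=\emptyset .
\]
\end{lem}

\begin{proof}
Choose $Z$ in the split center of $\fm$ with positive eigenvalues on $\fn$. Let $U'\subset U$ be the sum of the weight spaces with $\mu(Z)\geq\mu_0(Z)$. It is a $P$-submodule which has $U_0$ as a quotient.

If $H_1(\fn,V\otimes(U/U'))_{\chi'}$ were non-zero, we would have $w\chi+\mu=\chi'$ for some $w\in W$ and some weight $\mu$ of $U/U'$. By (\ref{weights}), either $\mu=\mu_0$, or $\chi'=\chi_\alpha$ and $\mu=s_\alpha\mu_0=\mu_0+\alpha$. Both possibilities contradict $\mu(Z)<\mu_0(Z)$. Hence $H_0(\fn,V\otimes U')_{\chi'}$ injects into
\[
H_0(\fn,V\otimes U)_{\chi'}=H_0(\fn,T^{\chi'}V)_{\chi'} .
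\]
It also surjects onto $T_M^{\chi'}(H_0(\fn,V)_\chi)$. The last module is non-zero because $\chi'$ is regular for $\fm$.
\end{proof}

\subsection{Unitary representations}
We use the following theorem of Salamanca-Riba \cite{SR}. An irreducible unitary representation of a connected linear semisimple group, with real strongly regular infinitesimal character $\chi$, is isomorphic to $A_\fq(\chi-\rho)$. Here $\fq$ is a $\theta$-stable parabolic subalgebra which contains the root spaces for $\Phi^+$, and $\chi-\rho$ is a unitary character of its Levi subgroup.

\begin{lem}\label{unit}
Let $\sigma$ be an irreducible unitary representation of $H$ with infinitesimal character $\chi$. There exist $J\subset\tau(\sigma)$ and $\varpi\in\bbZ\Phi$ such that:
\begin{enumerate}
\item $\ip{\varpi}{\alpha}=0$ for $\alpha\in J$, and $\ip{\varpi}{\alpha}>0$ for $\alpha\in\Phi^{\mathrm s}\setminus J$;
\item $T^{\chi+n\varpi}\sigma$ is unitarizable for every integer $n\geq0$.
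\end{enumerate}
\end{lem}

\begin{proof}
The real points of the derived group form a connected group. The restriction of $\sigma$ to it is a finite sum of irreducible representations which are conjugate under $H$, and conjugation commutes with translation. Translation by an element of $\bbZ\Phi$ does not change the action of the center of $\fg$. Unitarizability can be tested on the identity component. So we may assume that $H$ is connected and semisimple.

By \cite[Theorem 16.10]{Kn}, $\sigma$ is unitarily induced from an irreducible unitary representation of a Levi subgroup with root system $\Phi$. By Lemma \ref{ind} and the first reduction, we may also assume that $\chi$ is real. Then $\sigma=A_\fq(\chi-\rho)$. Let $J\subset\Phi^1$ be the set of simple roots of the Levi factor of $\fq$, and let $\varpi$ be the sum of the roots of its nilradical. Translation commutes with cohomological induction in the dominant range \cite[Chap.~VII]{KV}. For $\alpha\in J$, translation to the $\alpha$-wall kills the inducing character, so $\psi_\alpha\sigma=0$. Moreover $T^{\chi+n\varpi}\sigma=A_\fq(\chi-\rho+n\varpi)$, which is unitarizable by \cite{Vo2}.
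\end{proof}

\begin{lem}\label{support}
Let $\sigma$ be as in Lemma \ref{unit}, and suppose $H_0(\fn,\sigma)_\chi\neq0$. Let $\nu$ be a negative multiple of $\rho_P$. If $\nu=\sum_{\alpha\in\Phi^{\mathrm s}}c_\alpha\alpha$ with all $c_\alpha\geq0$, then $c_\alpha=0$ for $\alpha\notin\tau(\sigma)$.
\end{lem}

\begin{proof}
If $V$ is a unitarizable module of finite length and $H_0(\fn,V)_\xi\neq0$, then $\re\xi+\rho_P$ is non-negative on the closed chamber of $P$. Indeed, by Casselman's subrepresentation theorem for $M$, the restriction of $\xi+\rho_P$ to the split center of $M$ extends to an exponent of the coinvariants of $V$ along a minimal parabolic subgroup. Such an exponent is a leading exponent of the matrix coefficients plus a sum of positive roots \cite[\S6]{HS}. The leading exponents have non-negative real part on the closed chamber, since the matrix coefficients are bounded \cite[\S7]{CM}.

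By Lemmas \ref{jac} and \ref{unit}, this applies to $V=T^{\chi+n\varpi}\sigma$ and $\xi=\chi+n\varpi$. Thus $\ip{\re\chi+n\varpi+\rho_P}{-\nu}\geq0$ for all $n\geq 0$. Hence $\ip{\varpi}{\nu}\leq0$, and so $c_\alpha=0$ for $\alpha\notin J$.
\end{proof}

\subsection{Discrete series}
Suppose that $H$ is semisimple and that $\pi$ is a discrete series representation with Harish-Chandra parameter $\chi$. Let $\Phi^1_{\mathrm{nc}}$ be the set of non-compact roots in $\Phi^1$. Extension groups are taken in the category of $(\fg,K)$-modules.

\begin{lem}\label{ds}
Let $Y$ be a module with generalized infinitesimal character $\chi$.
\begin{enumerate}
\item We have $\tau(\pi)=\Phi^1\setminus\Phi^1_{\mathrm{nc}}$.
\item If $\alpha\in\Phi^1_{\mathrm{nc}}\cap\tau(Y)$, then $\Ext^1(\pi,Y)\cong\Hom(\pi_\alpha,Y)$, naturally in $Y$.
\item If the $\tau$-invariant of each irreducible subquotient of $Y$ contains two elements of $\Phi^1_{\mathrm{nc}}$, then $\Ext^1(\pi,Y)=0$.
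\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha\in\Phi^1$. The module $A_{\fq_\alpha}(\chi-\rho)$ is cohomologically induced from a character $C$, so it is killed by $\psi_\alpha$. If $\alpha$ is compact, this module is $\pi$.

Suppose that $\alpha$ is non-compact. Then $\pi$ is induced from $\fq_\alpha$ and a representation $D$ whose restriction to $\mathfrak{sl}_2(\bbR)$ is the discrete series of weight two. Let $\Theta$ be the composite of $\psi_\alpha$ with its adjoint. It is exact and self-adjoint. On the Grothendieck group it equals $1+s_\alpha$, where $s_\alpha$ acts by coherent continuation. This action commutes with cohomological induction \cite[\S7.2]{Vo1}, and $s_\alpha[D]=[D]+[C]$. Therefore
\[
[\Theta\pi]=2[\pi]+[\pi_\alpha].
\]
In particular $\psi_\alpha\pi\neq0$, which proves (1).

Let $V$ be the kernel of the adjunction map $\Theta\pi\to\pi$, which is surjective. Since $\Hom(\pi_\alpha,\Theta\pi)=\Hom(\Theta\pi_\alpha,\pi)=0$, the module $V$ has $\pi$ as a submodule, with quotient $\pi_\alpha$. If $\alpha\in\tau(Y)$, then $\Ext^i(\Theta\pi,Y)=\Ext^i(\pi,\Theta Y)=0$ for $i=0,1$, and $\Hom(\pi,Y)=0$. Hence $\Ext^1(\pi,Y)\cong\Hom(V,Y)=\Hom(\pi_\alpha,Y)$.

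Any extension of $\pi$ by $Y$ has a submodule of finite length which maps onto $\pi$. So it suffices to prove (3) for irreducible $Y$. If $\Ext^1(\pi,Y)\neq0$, then (2) gives $Y\cong\pi_\alpha\cong\pi_\gamma$ for two different roots $\alpha$ and $\gamma$. This is impossible, because the lowest $K$-type of $\pi_\alpha$ has highest weight $\mu-\alpha$, where $\mu$ is the Blattner parameter of $\pi$.
\end{proof}

\section{The space of automorphic forms with a given cuspidal support}

In this section we fix a cuspidal support and prove the statements of the introduction for it.

\subsection{Constant terms}
For a Levi subgroup $M$ of $G$, let $\fa_M^*$ be the space of real exponents $\lambda$ of $M$ with $e^\lambda$ trivial on $A_G^\infty$. We identify it with its dual $\fa_M$ by the Killing form.

Fix a cuspidal datum $\fc=(M_0,\sigma_0\otimes e^{\lambda_0})$, with $\sigma_0$ unitary and $\lambda_0\in\fa_{M_0}^*$. Let $\calA\subset\calA(G)$ be the space of forms with cuspidal support $\fc$. The space $\calA(G)$ is the direct sum of these spaces over the conjugacy classes of cuspidal data (\cite[Chap.~III]{MW}, \cite[Theorem 1.4]{FS}). Only those $\fc$ which give the infinitesimal character $\chi_v$ at each $v\in S$ contribute to $\calM_\pi$, and we assume this.

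An element of $G(F)$ which normalizes a Levi subgroup $M$, and fixes an infinitesimal character of $M$ that is regular for $\fg_v$, lies in $M(F)$. Indeed, after multiplication by a complex point of $M$ it defines an element of the Weyl group which fixes a regular weight. In particular, the stabilizer of $\fc$ in $G(F)$ is $M_0(F)$.

From now on all Levi subgroups contain $M_0$. We write $\lambda_M$ for the orthogonal projection of $\lambda_0$ to $\fa_M^*$. For $\varphi\in\calA$ and a parabolic subgroup $P=MN$, decompose the normalized constant term of $\varphi$ along $P$ according to cuspidal supports on $M$. Let $\varphi_{[P]}$ be the component which belongs to the $M(F)$-conjugacy class of $\fc$. This operation is transitive. Let $\Xi(\varphi)$ be the set of parabolic subgroups $Q$ with Levi subgroup $M_0$ such that $\varphi_{[Q]}\neq0$. If $\varphi_{[P]}\neq0$, then some $Q\in\Xi(\varphi)$ is contained in $P$ \cite[I.3.4]{MW}. We use the same notation for forms on Levi subgroups and for spaces of forms.

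Consider the automorphic forms $\varphi$ on $M(\bbA)$ with cuspidal support $\fc$ on which $A_M^\infty$ acts by a character. Let $D_M$ be the subspace of those for which $e^{-\lambda_M}\varphi$ is square-integrable modulo the center. It is a semisimple admissible representation. Langlands' criterion \cite[I.4.11]{MW} states that such a form $\varphi$ lies in $D_M$ if and only if, for every $Q\in\Xi(\varphi)$,
\begin{equation}\label{L2}
\lambda_0-\lambda_M\ \text{ has negative coordinates in the simple roots of }Q\subset M .
\end{equation}

Let $\calL$ be the set of $M$ with $D_M\neq0$. For $M\in\calL$, choose a parabolic subgroup $P_M$ with Levi subgroup $M$ whose closed chamber contains $\lambda_M$, and put
\[
I_M=\Ind_{P_M}^GD_M,\qquad\widetilde I_M=\Ind_{P_M}^G(D_M\otimes\bbC[\fa_M]).
\]
Here $M(\bbA)$ acts on the polynomial ring $\bbC[\fa_M]$ by translations. By the above remark on stabilizers, $\calB_\pi$ is the direct sum of the spaces $\Hom_{\fg_S}(\pi,I_M)$ over all classes $\fc$ and all $M\in\calL$.

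The module $\widetilde I_M$ has an increasing filtration whose quotients are sums of copies of $I_M$. The center of the enveloping algebra of $\fg_v$ acts on the factor $\bbC[\fa_M]$ by differential operators with constant coefficients. Since $\fh^*\to\fh^*/W$ is \'etale at a regular point, only the constant polynomials are joint eigenvectors. Hence
\begin{equation}\label{nolog}
\Hom_{\fg_S}(\pi,\widetilde I_M)=\Hom_{\fg_S}(\pi,I_M).
\end{equation}

\subsection{Residual representations}

\begin{lem}\label{chain}
Let $M'\in\calL$ with $M'\neq M_0$, and let $\delta'\subset D_{M'}$ be irreducible. There exist a maximal parabolic subgroup $P=MN$ of $M'$ and an irreducible $\delta\subset D_M$ such that $\delta'$ embeds in $\Ind_P^{M'}\delta$ and $\lambda_M-\lambda_{M'}$ is a negative multiple of $\rho_P$.
\end{lem}

\begin{proof}
We work inside $M'$. For $Q\in\Xi(\delta')$, the vector $\lambda_0-\lambda_{M'}$ has negative coordinates in the simple roots of $Q$, and $\rho_Q$ has positive coordinates. Let $r>0$ be the largest number such that $\lambda_0-\lambda_{M'}+r\rho_Q$ has non-positive coordinates for all $Q\in\Xi(\delta')$. For some $Q_1\in\Xi(\delta')$ one coordinate vanishes. Let $P=MN\supset Q_1$ be the maximal parabolic subgroup which omits that simple root. Projecting to $\fa_M^*$ gives $\lambda_M-\lambda_{M'}=-r\rho_P$. Hence for every $Q\in\Xi(\delta')$ with $Q\subset P$,
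\[
\lambda_0-\lambda_M=(\lambda_0-\lambda_{M'}+r\rho_Q)-r\rho_{Q\cap M}
\]
has negative coordinates in the simple roots of $Q\cap M$. By (\ref{L2}), $\varphi\mapsto\varphi_{[P]}$ is a non-zero map from $\delta'$ to $\Ind_P^{M'}(D_M\otimes\bbC[\fa_M])$. Take a non-zero coefficient of highest degree, and project to an irreducible summand of $D_M$.
\end{proof}

Fix $v\in S$. We apply Section 2 to $H_v$ and to the inverse images in $H_v$ of the groups $M(F_v)$. An irreducible representation of $M(F_v)$ restricts to a finite sum of conjugate irreducible representations, which have the same $\tau$-invariant.

Choose a Cartan involution $\theta$ of $H_v$ which acts by $-1$ on $\fa_{M_0}$, and a $\theta$-stable real Cartan subalgebra of the Levi subgroup attached to $M_0$. Let $\fh$ be its complexification. We regard $\fa_{M_0}^*$ as a subspace of $\fh^*$. Let $\Delta(M)$ and $W(M)$ be the roots and the Weyl group of $M$ with respect to $\fh$. Let
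\[
\chi=x+\sqrt{-1}\,y\in\fh^*
\]
represent the infinitesimal character of $\sigma_{0,v}\otimes e^{\lambda_0}$. We define $\Phi$, $\Phi^{\mathrm s}$ and $\Phi^1$ by means of $\chi$.

For $M\in\calL$, the weight $\chi-\lambda_M$ is the infinitesimal character of a unitary representation of $M(F_v)$. So it is $W(M)$-conjugate to its Hermitian dual $\theta(x-\lambda_M)-\sqrt{-1}\,\theta y$. Hence there is $\theta_M\in W(M)\theta$ which fixes $x-\lambda_M$ and sends $y$ to $-y$. By regularity, $\theta_M$ is an involution. It acts by $-1$ on $\fa_M^*$, it preserves $\Phi^+\cap\Delta(M)$, and
\begin{equation}\label{theta}
\theta_Mx=x-2\lambda_M .
\end{equation}
Let $M\subset M'$ be in $\calL$, and put $w=\theta_M\theta_{M'}\in W(M')$. This element fixes $y$, so it lies in the Weyl group of $\Phi\cap\Delta(M')$. By (\ref{theta}),
\begin{equation}\label{cone}
2(\lambda_M-\lambda_{M'})=x-wx .
\end{equation}
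Thus $\lambda_M-\lambda_{M'}$ is a non-negative combination of the simple roots of $\Phi^+\cap\Delta(M')$. In particular, for $M\in\calL$ there is a unique subset $\Sigma_M\subset\Phi^{\mathrm s}$ with
\[
\lambda_0-\lambda_M=\sum_{\gamma\in\Sigma_M}c_\gamma\gamma,\qquad c_\gamma>0 .
\]

\begin{prop}\label{structure}
Let $M\in\calL$.
\begin{enumerate}
\item We have $\Sigma_M\subset\Phi^1\cap\Delta(M)$ and $\Sigma_M\subset\tau(\widetilde I_M)$.
\item The span of $\Sigma_M$ contains the orthogonal complement of $\fa_M^*$ in $\fa_{M_0}^*$.
\item If $\gamma\in\Sigma_M\setminus\Delta(M_0)$, then $\ip{\lambda_0}{\gamma}>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\delta\subset D_M$ be irreducible. Lemma \ref{chain} gives a chain $M_0\subset M_1\subset\dots\subset M_k=M$ in $\calL$ and irreducible representations $\delta_i\subset D_{M_i}$, with $\delta_k=\delta$ and $\delta_i\subset\Ind_{P_i}^{M_i}\delta_{i-1}$. Each $\nu_i=\lambda_{M_{i-1}}-\lambda_{M_i}$ is a negative multiple of $\rho_{P_i}$. By (\ref{cone}), Lemma \ref{support} applies to $\nu_i$ and the unitary twist of $\delta_{i,v}$. So $\nu_i$ is a non-negative combination of roots in $\tau(\delta_{i,v})$. By Lemma \ref{ind},
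\[
\tau(\delta_{i,v})\subset\tau(\delta_v)\subset\Phi^1\cap\Delta(M).
\]
Since $\lambda_0-\lambda_M=\sum_i\nu_i$, the set $\Sigma_M$ is the union of the supports of the $\nu_i$. This proves (2) and shows that $\Sigma_M\subset\tau(\delta_v)$. As $\delta$ was arbitrary, Lemma \ref{ind} gives (1).

We claim that $\theta_{M_0}$ preserves $\bbZ\Sigma_M$. Put $w=\theta_{M_0}\theta_M$. Since $x$ is regular dominant, the support of $x-wx$ consists of the simple roots whose reflections occur in a reduced expression for $w$. By (\ref{cone}) this support is $\Sigma_M$, and it is also the support of $x-w^{-1}x$. Now $\theta_Mw=w^{-1}\theta_M$ and $w$ fixes $\lambda_M$, so
\[
\theta_M(x-wx)=x-w^{-1}x .
\]
As $\theta_M$ permutes the simple roots of $\Phi^+\cap\Delta(M)$, it preserves $\Sigma_M$. The element $w$ is a product of reflections in roots of $\Sigma_M$. Since $\theta_{M_0}=w\theta_M$, the claim follows.

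By induction in stages, $\delta$ embeds in $\Ind_Q^M\delta_0$ for some parabolic subgroup $Q=M_0N$ of $M$. By Lemma \ref{jac}, $\Sigma_M$ is disjoint from $\Delta(\fn)$. So no non-negative combination of $\Sigma_M$ lies in $\Delta(\fn)$. Let $\gamma\in\Sigma_M\setminus\Delta(M_0)$. Then $-\gamma\in\Delta(\fn)$, and hence $\theta_{M_0}\gamma\in\Delta(\fn)\cap\bbZ\Sigma_M$. Therefore $\theta_{M_0}\gamma$ is a negative root. By (\ref{theta}),
\[
2\ip{\lambda_0}{\gamma}=\ip{x}{\gamma}-\ip{x}{\theta_{M_0}\gamma}>0 .\qedhere
\]
\end{proof}

\begin{prop}\label{key}
Let $M,M'\in\calL$.
\begin{enumerate}
\item The set $\Sigma_{M'}\setminus\Delta(M)$ has at least $\dim\fa_M^*/(\fa_M^*\cap\fa_{M'}^*)$ elements. In particular, it is non-empty unless $M'\subset M$.
\item If $\gamma\in\Sigma_{M'}\setminus\Delta(M)$, then $\ip{\lambda_M}{\gamma}>0$.
\item Suppose that $\pi_v$ embeds in $I_M$. Then $\Sigma_{M'}\setminus\Delta(M)$ is disjoint from $\tau(\pi_v)$. If $M'\not\subset M$, then $\pi_v$ is not a subquotient of $\widetilde I_{M'}$.
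\end{enumerate}
\end{prop}

\begin{proof}
An element of $\fa_M^*$ is orthogonal to $\Delta(M)$. If it is also orthogonal to $\Sigma_{M'}\setminus\Delta(M)$, it lies in $\fa_{M'}^*$ by Proposition \ref{structure} (2). This proves (1).

Let $\gamma\in\Sigma_{M'}\setminus\Delta(M)$. Then $\gamma\notin\Sigma_M$, and different simple roots have non-positive inner product. So $\ip{\lambda_0-\lambda_M}{\gamma}\leq0$, and Proposition \ref{structure} (3) gives $\ip{\lambda_M}{\gamma}\geq\ip{\lambda_0}{\gamma}>0$.

By (2), such a root $\gamma$ occurs in the nilradical of $P_M$. If $\pi_v$ embeds in $I_M$, Lemma \ref{jac} shows that $\gamma\notin\tau(\pi_v)$. On the other hand $\gamma\in\tau(\widetilde I_{M'})$. Together with (1), this proves (3).
\end{proof}

If $|\lambda_{M'}|<|\lambda_M|$, then $M'\not\subset M$, so Proposition \ref{i_sep} follows. Also, if $\lambda_M=\lambda_{M'}$ then $\Sigma_M=\Sigma_{M'}$, and part (1) gives $M=M'$. Hence for $M,M'\in\calL$,
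\begin{equation}\label{strict}
M\subsetneq M'\quad\Longrightarrow\quad|\lambda_{M'}|<|\lambda_M| .
\end{equation}

\subsection{Main theorem}
From now on $\Hom$ and $\Ext$ refer to modules for $\prod_{v\in S}H_v$. For $M\in\calL$, let $\calL(M)$ be the set of $M'\in\calL$ which contain $M$ as a maximal proper Levi subgroup.

For $P$ with Levi subgroup $M$, $f\in\Ind_P^GD_M$ and $z\in\fa_M^*\otimes\bbC$, let $f_z$ be the standard section through $f$ and $E_P(f,z)$ its Eisenstein series. Thus $z=0$ corresponds to the exponent $\lambda_M$. Fix $\eta\in\fa_M^*$ in general position. For a polynomial $f=\sum_js^jf_j\in I_M[s]$, define automorphic forms $e_k(f)\in\calA$ by the Laurent expansion
\[
E(f,s)=\sum_js^jE_{P_M}(f_j,s\eta)=\sum_ke_k(f)s^k .
\]
For $M=G$ this means $E(f,s)=f(s)$. We let $\fg_S$ act on $I_M[s]$ through the sections $\sum_js^j(f_j)_{s\eta}$. Then the maps $e_k$ and $f\mapsto f(0)$ are $\fg_S$-equivariant.

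\begin{thm}\label{main}
There is at most one $M\in\calL$ with $\Hom(\pi,I_M)\neq0$. If there is none, then $\Hom(\pi,\calA)=0$. If there is one, the following statements hold.
\begin{enumerate}
\item The map $\varphi\mapsto\varphi_{[P_M]}$ induces an injection $\ct\colon\Hom(\pi,\calA)\to\Hom(\pi,I_M)$.
\item If $u\in\Hom(\pi,\calA)$ and $a\in\pi$, there exists $f\in I_M[s]$ such that $E(f,s)$ is holomorphic at $s=0$ with value $u(a)$.
\item The map $\ct$ is bijective if $|S|\geq2$. It is also bijective if $S=\{v\}$ and $\tau(\pi)=\Phi^1$.
\item Suppose that $S=\{v\}$ and that $\pi$ is in the discrete series. Then the image of $\ct$ is the intersection of the kernels of the maps
\[
\partial_{M'}\colon\Hom(\pi,I_M)\longrightarrow\Ext^1(\pi,I_{M'})\cong\Hom(\pi_\alpha,I_{M'}),\qquad M'\in\calL(M),
\]
defined in (\ref{obstruction}). Here $\alpha$ is any root in $\Sigma_{M'}\setminus\Delta(M)$.
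\end{enumerate}
\end{thm}

Theorems \ref{i_gen}, \ref{i_two} and \ref{i_one} follow by summing over $\fc$.

\subsection{Eisenstein series}
The constant term of $E_P(f,z)$ along a parabolic subgroup $P'$ is a sum over $P'(F)\backslash G(F)/P(F)$. Each term is obtained by taking a constant term of $f$, applying an intertwining operator, and forming an Eisenstein series on the Levi subgroup of $P'$ (\cite[\S6]{BL}; see also \cite[II.1.7]{MW}). Since the stabilizer of $\fc$ is $M_0(F)$, only the coset $P'(F)P(F)$ contributes to the component whose cuspidal support tends to $\fc$ as $z\to0$. We denote this component by $E_P(f,z)_{[P']}$. Its formation commutes with taking Laurent coefficients at $z=0$. We obtain the following.
\begin{itemize}
\item[(a)] If $P\subset P'$, then $E_P(f,z)_{[P']}$ is the partial Eisenstein series $E_P^{P'}(f,z)$, formed with $P(F)\backslash P'(F)$. For $P'=P$ it is $f_z$.
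\item[(b)] If $P'$ has Levi subgroup $M$, then $E_P(f,z)_{[P']}=J_{P'|P}(z)f_z$, where $J_{P'|P}(z)$ is the standard intertwining operator.
\item[(c)] If $Q$ has Levi subgroup $M_0$ and $E_P(f,z)_{[Q]}\neq0$, then $Q\cap M\in\Xi(D_M)$. By (\ref{L2}), $\ip{\lambda_0-\lambda_M}{\xi}\leq0$ for all $\xi$ in the closed chamber of $Q$.
\end{itemize}

\begin{lem}\label{triangular}
Let $M,M'\in\calL$ and $f\in I_M$. If $E_{P_M}(f,z)_{[P_{M'}]}\neq0$, then $M\subset M'$.
\end{lem}

\begin{proof}
Apply (c) to some $Q\subset P_{M'}$ and to $\xi=\lambda_{M'}$. This gives $\ip{\lambda_0-\lambda_M}{\lambda_{M'}}\leq0$. By Proposition \ref{key} (2), with $M$ and $M'$ exchanged, we get $\Sigma_M\subset\Delta(M')$. Now use Proposition \ref{key} (1).
\end{proof}

For $t\geq0$, let $\calA_t$ be the space of $\varphi\in\calA$ such that $\ip{\lambda_0}{\xi}\leq t|\xi|$ for all $Q\in\Xi(\varphi)$ and all $\xi$ in the closed chamber of $Q$. Put $\calA_{<t}=\sum_{t'<t}\calA_{t'}$. This is an exhaustive filtration by subrepresentations with finitely many jumps. It is Franke's filtration, indexed by the norm of the dominant part of the exponents (compare \cite{LS}).

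Franke's theorem \cite[Theorem 14]{Fr} states that the main values of the derivatives of Eisenstein series identify $\calA_t/\calA_{<t}$ with the colimit of the modules $\widetilde I_M$ over the groupoid of discrete data with cuspidal support $\fc$ and $|\lambda|=t$. A main value is the constant Laurent coefficient along a line in general position. In our situation the groupoid has no non-trivial automorphisms, so the colimit is a direct sum (compare \cite{Gr}). By (a), Lemma \ref{triangular} and (\ref{strict}), the inverse of Franke's isomorphism is
\begin{equation}\label{franke}
\calA_t/\calA_{<t}\xrightarrow{\ \sim\ }\bigoplus_{M\in\calL,\ |\lambda_M|=t}\widetilde I_M,\qquad\varphi\longmapsto(\varphi_{[P_M]})_M .
\end{equation}
Note that these constant terms vanish on $\calA_{<t}$, as one sees by taking $\xi=\lambda_M$.

Let $M\in\calL$ and $t=|\lambda_M|$. By (c), all the forms $e_k(f)$ lie in $\calA_t$. Under (\ref{franke}), $e_0(f)$ maps to $f(0)\in I_M$, and $e_k(f)$ maps to zero for $k<0$. Put
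\[
V_M=e_{-1}(I_M[s])\subset\calA_{<t}.
\]
This module contains $e_k(f)$ for all $k<0$. By Lemma \ref{triangular}, for each $t'$ the image of $V_M\cap\calA_{t'}$ under (\ref{franke}) lies in the sum of the $\widetilde I_{M'}$ with $M'\supsetneq M$.

Now let $M'\in\calL(M)$. Put $P=P_M$ and $P'=P_{M'}$. Let $P_1\subset P'$ be the parabolic subgroup with Levi subgroup $M$ such that $P_1\cap M'=P\cap M'$.

\begin{lem}\label{residue}
The operator $J_{P_1|P}(z)$ is holomorphic at $z=0$. The series $E_{P_1}^{P'}(\,\cdot\,,s\eta)$ has at most a simple pole at $s=0$, with residue in $I_{M'}$. Hence
\[
R_{M'}f=\operatorname*{Res}_{s=0}E_{P_1}^{P'}(J_{P_1|P}(0)f,s\eta)
\]
defines a $G(\bbA)$-map $R_{M'}\colon I_M\to I_{M'}$, and $e_{-1}(f)_{[P']}=R_{M'}(f(0))$ for all $f\in I_M[s]$.
\end{lem}

\begin{proof}
Let $L$ be any Levi subgroup in which $M$ is maximal. Consider the Eisenstein series on $L$ induced from $P\cap L$ and $D_M$. After a twist by a character, the preceding discussion applies to $L$ in place of $G$. It shows that the polar coefficients at $0$ lie in $D_L$. If $L\notin\calL$, the series is therefore holomorphic at $0$. By (b), so is the intertwining operator from $P\cap L$ to its opposite.

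If $L\in\calL$, put $\nu=\lambda_M-\lambda_L$, which is non-zero by (\ref{strict}). The Casimir operator of $L$ at a place $v\in S$ acts on the series at $s\nu$ by a scalar $\omega(s)$, with $\re\omega'(0)=2|\nu|^2\neq0$. It acts on $D_L$ by $\omega(0)$. Suppose the pole has order $k\geq2$. Comparing coefficients of $s^{1-k}$ shows that $\omega'(0)$ kills the leading coefficient, which is absurd. Taking $L=M'$ proves the second assertion.

The operator $J_{P_1|P}(z)$ is a product of rank one operators, one for each reduced root $\beta$ of $\fa_M$ which is positive for $P$ and negative for $P_1$. It suffices to show that the corresponding Levi subgroup $L$ is not in $\calL$. We have $L\neq M'$ by the choice of $P_1$. Suppose $L\in\calL$. Then $\lambda_M-\lambda_L$ is a positive multiple of $\beta$. By (\ref{cone}) it is a non-negative combination of $\Sigma_L$, in which every root of $\Sigma_L\setminus\Sigma_M$ occurs. By Proposition \ref{key} (1), one of these roots is outside $\Delta(M')$. Proposition \ref{key} (2) now gives $\ip{\lambda_{M'}}{\beta}>0$. So $\beta$ occurs in the nilradical of $P'$, and hence in that of $P_1$. This is a contradiction.

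The last formula follows from (a) and the functional equation $E_P(f,z)=E_{P_1}(J_{P_1|P}(z)f,z)$.
\end{proof}

The first order deformation of $I_M$ is the extension
\[
0\longrightarrow I_M\xrightarrow{\ s\ }I_M[s]/s^2I_M[s]\longrightarrow I_M\longrightarrow0 .
\]
For $\iota\in\Hom(\pi,I_M)$, let $d(\iota)\in\Ext^1(\pi,I_M)$ be its pull-back along $\iota$. This construction involves only the places in $S$. We define
\begin{equation}\label{obstruction}
\partial_{M'}(\iota)=(R_{M'})_*\,d(\iota)\in\Ext^1(\pi,I_{M'}).
\end{equation}

\subsection{Proof of Theorem \ref{main}}
If $\pi$ embeds in both $I_M$ and $I_{M'}$, then Proposition \ref{key} (3) gives $M'\subset M$ and $M\subset M'$. If $\pi$ embeds in no $I_M$, then $\Hom(\pi,\calA)=0$ by (\ref{nolog}) and (\ref{franke}).

Suppose that $\pi$ embeds in $I_M$, and put $t=|\lambda_M|$. By (\ref{franke}) and Proposition \ref{key} (3),
\begin{equation}\label{absent}
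\text{for every $v\in S$, the module $\pi_v$ is not a $\fg_v$-subquotient of $\calA_{<t}$.}
\end{equation}
By (\ref{nolog}) and the uniqueness of $M$, we have $\Hom(\pi,\calA/\calA_t)=0$ and $\Hom(\pi,\calA_t/\calA_{<t})=\Hom(\pi,I_M)$. We obtain an exact sequence
\begin{equation}\label{les}
0\longrightarrow\Hom(\pi,\calA)\xrightarrow{\ \ct\ }\Hom(\pi,I_M)\longrightarrow\Ext^1(\pi,\calA_{<t}).
\end{equation}
This proves (1). For $\iota\in\Hom(\pi,I_M)$, set
\[
X_\iota=\{(f,a)\in I_M[s]\times\pi\mid f(0)=\iota(a)\}.
\]
It is an extension of $\pi$ by $sI_M[s]$.

\begin{proof}[Proof of Theorem \ref{main} (2)]
Put $\iota=\ct(u)$, and consider the $\fg_S$-map
\[
X_\iota\longrightarrow\bigoplus_{k\leq0}\calA_{<t},\qquad(f,a)\longmapsto(e_0(f)-u(a),\ e_{-1}(f),\ e_{-2}(f),\ \dots).
\]
If its kernel had zero image in $\pi$, then $\pi$ would be a subquotient of the target, contrary to (\ref{absent}). So the kernel maps onto $\pi$. This is the assertion.
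\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
Suppose $|S|\geq2$. Let $Y=\boxtimes_{v\in S}Y_v$ be an irreducible subquotient of $\calA_{<t}$. By (\ref{absent}), $\Hom(\pi_v,Y_v)=0$ for all $v\in S$. The K\"unneth formula \cite[I.1.3]{BW} gives
\[
\Ext^1(\pi,Y)=\bigoplus_{v\in S}\Bigl(\Ext^1(\pi_v,Y_v)\otimes\bigotimes_{v'\neq v}\Hom(\pi_{v'},Y_{v'})\Bigr)=0 .
\]
Since $\calA_{<t}$ is a union of modules of finite length, $\Ext^1(\pi,\calA_{<t})=0$. Now use (\ref{les}).

Suppose $S=\{v\}$ and $\tau(\pi)=\Phi^1$. By Proposition \ref{key} (1) and (3), every $M'\in\calL$ is contained in $M$. Hence $\calA_{<t}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (4)]
By Proposition \ref{key} (3) and Lemma \ref{ds} (1),
\begin{equation}\label{nc}
\Sigma_{M'}\setminus\Delta(M)\subset\Phi^1_{\mathrm{nc}}\cap\tau(\widetilde I_{M'})\qquad\text{for all }M'\in\calL .
\end{equation}
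So Lemma \ref{ds} (2) gives the isomorphism in the statement.

Let $\kappa(\iota)\in\Ext^1(\pi,V_M)$ be the push-out of $X_\iota$ along the map $sI_M[s]\to V_M$ which sends $sf$ to $e_0(sf)=e_{-1}(f)$. The map $(f,a)\mapsto e_0(f)$ from $X_\iota$ to $\calA_t$ lifts $\iota$. So the image of $\iota$ under the last map of (\ref{les}) is the image of $\kappa(\iota)$ in $\Ext^1(\pi,\calA_{<t})$. By (\ref{absent}) we have $\Hom(\pi,\calA_{<t}/V_M)=0$, so $\Ext^1(\pi,V_M)$ injects into that group. Thus $\iota$ lies in the image of $\ct$ if and only if $\kappa(\iota)=0$.

By Lemma \ref{residue}, constant terms define a map
\[
b\colon V_M\longrightarrow\bigoplus_{M'\in\calL(M)}I_{M'},\qquad\varphi\longmapsto(\varphi_{[P_{M'}]})_{M'},
\]
and $b_*\kappa(\iota)=(\partial_{M'}(\iota))_{M'}$. It remains to prove that $b_*$ is injective on $\Ext^1(\pi,V_M)$.

By (\ref{franke}) and the description of $V_M$, each irreducible subquotient of $\ker b$ occurs in some $\widetilde I_{M''}$ with $M''\supsetneq M$ and $M''\notin\calL(M)$. For such $M''$ we have $\dim\fa_M^*/\fa_{M''}^*\geq2$. By Proposition \ref{key} (1) and (\ref{nc}), the $\tau$-invariant of the subquotient contains two elements of $\Phi^1_{\mathrm{nc}}$. Hence $\Ext^1(\pi,\ker b)=0$ by Lemma \ref{ds} (3). Also $\Hom(\pi,\operatorname{coker}b)=0$ by Proposition \ref{key} (3). These two facts show that $b_*$ is injective.
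\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{i_mult}]
Let $S$ be the set of the given places. The restriction of $\Pi$ to $\fg_S$ is a direct sum of irreducible modules, whose isomorphism classes $\pi^{(1)},\dots,\pi^{(r)}$ are permuted transitively by a maximal compact subgroup of $G(F\otimes\bbR)$. Fix $\fc$. The modules $I_M$ are stable under this compact group, so the Levi subgroup $M$ of Theorem \ref{main}, if it exists, is the same for all the $\pi^{(i)}$.

Consider the sum of all $\fg_S$-submodules isomorphic to some $\pi^{(i)}$, first in $\calA$ and then in $I_M$. Both sums are $G(\bbA)$-stable, and every copy of $\Pi$ lies in them. By Theorem \ref{main}, $\varphi\mapsto\varphi_{[P_M]}$ is a $G(\bbA)$-equivariant injection from the first sum to the second. It is bijective if $|S|\geq2$. Apply $\Hom_{G(\bbA)}(\Pi,\,\cdot\,)$ and sum over $\fc$.
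\end{proof}

\begin{proof}[Proof of Corollary \ref{i_large}]
By Lemma \ref{ds} (1), $\tau(\pi)$ is empty. If $\pi$ embeds in $I_M$, then $\Sigma_M=\emptyset$ and $M=M_0$, by Proposition \ref{structure} (1) and (2). Suppose that $\partial_{M'}\neq0$ for some $M'\in\calL(M_0)$. By Lemma \ref{ds} (3), $\Sigma_{M'}$ consists of a single root $\alpha\in\Phi^1$. The element $w$ in (\ref{cone}) is then $s_\alpha$, and so $\lambda_0-\lambda_{M'}=\alpha/2$.
\end{proof}

\begin{rem}\label{singular}
Some regularity is needed in Theorem \ref{i_two}, even when $\fc$ has no symmetries. Let $F\neq\bbQ$ be totally real, $B$ a totally definite quaternion algebra over $F$, and $G=\GL_2(B)$. Let $\sigma_1$ be an infinite-dimensional automorphic representation of $B^\times(\bbA)$ which is trivial at infinity. The Eisenstein series induced from $\sigma_1|\mathrm{Nrd}|^{s}\otimes\sigma_1|\mathrm{Nrd}|^{-s}$ has a simple pole at $s=1/2$ (see \cite{BR}). At this point the archimedean induced representations are irreducible, with infinitesimal character $(1,0,0,-1)$. Let $\pi$ be their tensor product. If $f$ has non-zero residue, then any form with this cuspidal support and leading constant term $f$ is the sum of $e_0(f)$ and a residual form. Such a sum is not an eigenvector of the Casimir operator. Hence $\ct$ is not surjective.
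\end{rem}

\end{document}
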